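# On the heat diffusion for generic Riemannian metrics of finite regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed manifold of dimension $n\ge2$, we study the second term in Varadhan's formula for almost every metric $e^{2\phi}g_0$, where $\phi$ is a fractional Gaussian field of regularity $H>0$. There is a sharp transition at $H=3/2$. Below it, at every pair of distinct points, the heat kernel is smaller than $e^{-d^2/4t}$ by a factor whose logarithm has exact order $t^{-(3-2H)/(3+2H)}$. For $H\ge 3/2$ the ratio is bounded by powers of $t$, and for $H>3/2$ it is $t^{-n/2+o(1)}$ at almost every pair, even when the curvature is only a distribution. For $H<3/2$ we also find the exact rate at which the distances of the smoothed metrics converge. Finally, we give the optimal remainder for non-generic Hölder conformal factors.

**MSC classes:** 58J35 · 60G60 · 53C22

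**Keywords:** heat kernel asymptotics, generic metrics, fractional Gaussian field, minimizing geodesics.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\geq2$, with a continuous Riemannian metric $g$ and distance $d$. Let $\mu$ be the Riemannian volume or any smooth volume, and let $p_t$ be the heat kernel of $\Delta=\operatorname{div}_\mu\nabla^g$. We study, for $x\neq y$ and small $t$,
$$D_t(x,y)=-\log p_t(x,y)-\frac{d^2(x,y)}{4t}.\tag{1}$$
Varadhan [Va] proved that $D_t=o(1/t)$ for Hölder coefficients, and Norris [No] extended his formula to measurable ones.

For smooth metrics, Molchanov's method [Mo] shows that $p_te^{d^2/4t}$ lies between multiples of $t^{-n/2}$ and $t^{-n+1/2}$. The power $t^{-n/2}$ is the correct one unless $x$ and $y$ are conjugate along a minimizing geodesic [BBN]. Barilari, Boscain, Charlot and Neel [BBCN] asked which behaviors are *generic*. For $n\le5$ and a fixed starting point, they showed that the only generic exceptions come from $A_3$ and $A_5$ singularities of the exponential map. For later work on the cut locus see [Lu, NS, CNO]. These results use the smoothness of the exponential map, and they do not cover most of the range of regularity in which Varadhan's formula holds.

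Here we consider the question of [BBCN] in all dimensions and at every finite level of regularity. Genericity refers to the Gaussian measures on a conformal class studied in [CJW, DKS].

**Definition 1.** Fix a smooth metric $g_0$ and an orthonormal basis of $L^2(M,g_0)$ with $(1-\Delta_0)f_j=\lambda_j^2f_j$, $\lambda_j\ge1$. Fix $H>0$ and numbers $c_j\asymp\lambda_j^{-H-n/2}$. With $\xi_j$ independent standard Gaussian variables, put
$$\phi=\sum_jc_j\xi_jf_j,\qquad g=e^{2\phi}g_0 .$$
A property holds for a *generic metric of regularity $H$* if it holds almost surely.

Such a metric is of class $C^{H'}$ for every $H'<H$. Throughout, $\mathcal K$ is an arbitrary compact subset of $M\times M$ disjoint from the diagonal. The constants in the statements depend on $\mathcal K$ and on the metric.

### 1.1 The case $H<3/2$

The first result is geometric. Let $d_k$ be the distance obtained by keeping in $\phi$ only the terms with $\lambda_j<2^k$.

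**Theorem 2.** *For a generic metric of regularity $H<3/2$ there is $C$ such that, for all large $k$ and all $(x,y)\in\mathcal K$,*
$$C^{-1}2^{-4Hk/3}\le d_k(x,y)-d(x,y)\le C\,2^{-4Hk/3}.$$

Together with the estimates in its proof, it leads to the main result.

**Theorem 3.** *For a generic metric of regularity $H<3/2$ there is $C$ such that, for all small $t$ and all $(x,y)\in\mathcal K$,*
$$\exp\Big(-\frac{d^2(x,y)}{4t}-C\,t^{-\frac{3-2H}{3+2H}}\Big)\le p_t(x,y)\le\exp\Big(-\frac{d^2(x,y)}{4t}-C^{-1}t^{-\frac{3-2H}{3+2H}}\Big).$$

Thus an expansion $p_t\sim Ct^{-a}e^{-d^2/4t}$ holds at *no* pair of distinct points. The exponent does not depend on the dimension, and the small-time behavior of $p_t(x,y)$ at any one pair determines $H$.

### 1.2 The case $H\ge3/2$

**Theorem 4.** *Consider a generic metric of regularity $H\geq3/2$.*

*(i) There is $C$ such that $t^{C}\le p_t(x,y)\,e^{d^2(x,y)/4t}\le Ct^{-n}$ on $\mathcal K$ for small $t$.*

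*(ii) If $H>3/2$, then $p_t\ge t^{-n/2+o(1)}e^{-d^2/4t}$ uniformly on $\mathcal K$. Moreover, for every $x$ and almost every $y$,*
$$p_t(x,y)=t^{-n/2+o(1)}\,e^{-d^2(x,y)/4t}.$$

The classical exponent therefore survives, generically, half a derivative below bounded curvature and no further.

### 1.3 Techniques

The exponents can be guessed as follows. A detour of width $w$ and length $\ell$ costs $w^2/\ell$, and it can gain about $w^{H+1/2}\ell^{1/2}$ from the field. The two balance at $\ell=w^{1-2H/3}$, which is small exactly when $H<3/2$. The diffusion follows such detours as long as $w^2/\ell\ge t$. Each of the $1/\ell$ detours at the last scale should contribute one unit to $D_t$.

The corresponding scaling was proved for a directed lattice model in a fractional Brownian environment by Dembin, Elboim and Peled [DEP], using an exact invariance under shifts of the path; see also [OPW]. No such invariance is available here. Shortening paths by detours, and the power $4/3$, appear in the work of Ding and Goswami [DG] on Liouville first passage percolation. A related gain of regularity along trajectories of random vector fields is studied in [CHR]. For small-time asymptotics in one-dimensional random environments see [WYZ].

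The main difficulty is that a geodesic depends on the field at all scales, so the field along it is not Gaussian. The new idea is to *count almost minimizing curves with the heat kernel itself*. The tube around each such curve carries a definite amount of heat (Lemma 6). The total is limited by the Gaussian upper bound, which needs no curvature assumption. This bounds the metric entropy of these curves (Lemma 10), and hence what the next scale of the field can gain along them. The resulting inequalities between scales close with no logarithmic loss (Proposition 11).

Lemma 6 adapts Nash's logarithmic argument [Na]; the Fisher information in it is familiar from Schrödinger bridges [CGP]. For the upper bound in Theorem 3 we average a Feynman–Kac formula over the fine scales. We turn the result into a Hardy inequality by the supersolution construction of [DFP], and then apply Davies's method [Da].

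### 1.4 Complementary results and non-generic cases

We write $C^\beta$ for $C^{0,\beta}$ if $\beta\le1$, and for $C^{1,\beta-1}$ if $1<\beta<2$.

**Theorem 5.** *Let $0<\beta<2$ and let $g=Vg_0$, with $V>0$ of class $C^\beta$. Then $D_t\le Ct^{-(2-\beta)/(2+\beta)}$ on $M\times M$ for small $t$. In every dimension $n\ge2$ there are examples for which this order is attained.*

So a generic metric of regularity $H<3/2$ behaves like the worst metric of regularity $4H/3$. The examples are singular along a hypersurface. Corrections produced by a singular hypersurface or a concave boundary go back to Buslaev, Ikeda–Kusuoka [IK] and Hsu [Hs], and we claim no novelty for that mechanism.

We do not prove that $t^{(3-2H)/(3+2H)}D_t$ converges, nor do we identify the power of $t$ at $H=3/2$. Non-conformal and sub-Riemannian perturbations are not treated.

## 2. Conformal metrics of finite regularity

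The symbols $|\cdot|$, $\nabla$, $dz$, $d_0$, $B(z,r)$ and $\exp$ refer to $g_0$.

### 2.1 The Laplacian

Let $0<\alpha\le1$, and let $\log V$ and $\log W$ have $C^{0,\alpha}$ norm at most $L$. For $g=Vg_0$ and $\mu=W\,dz$, the operator $\Delta$ is the generator on $L^2(\mu)$ of the form $\int\Gamma|\nabla f|^2dz$, where $\Gamma=W/V$. Constants in deterministic statements depend on $V,W$ only through $\alpha$ and $L$.

The heat kernel is continuous and positive. By the Harnack inequality and the near-diagonal bounds for uniformly elliptic operators [SC], if $t\le1$, $s\ge t^2$ and $d_0(y,y')\le Lt$, then
$$p_s(x,y)\le Cp_{s+t^2}(x,y'),\qquad p_{t^2}(y,y')\asymp t^{-n}.\tag{2}$$

For $h\le 1$, the function $\widetilde W=e^{h^2\Delta_0}W$ satisfies
$$|W-\widetilde W|\le Ch^\alpha,\quad|\nabla\widetilde W|\le Ch^{\alpha-1},\quad W-\widetilde W=\operatorname{div}F,\quad|F|\le Ch^{1+\alpha},\tag{3}$$
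with $F=-\int_0^{h^2}\nabla e^{s\Delta_0}W\,ds$. The same holds for $\Gamma$.

### 2.2 Thickened curves

Fix an integer $P\ge4$. Let $\eta\in\mathbb R^n$ be a random vector with density $\zeta$ proportional to $(1-|\eta|^2)_+^P$, and write $\mathbb E$ for the average over $\eta$. A computation with Beta integrals gives
$$\mathsf m:=\mathbb E|\eta|^2=\frac n{n+2P+2},\qquad\mathsf I:=\mathbb E|\nabla\log\zeta|^2=\frac{Pn(n+2P)}{P-1}.$$
Hence $\mathsf{mI}\to n^2$ as $P\to\infty$.

Let $\gamma:[0,1]\to M$ be Lipschitz, with a parallel orthonormal frame $U_s$. A *profile* is a small nonnegative Lipschitz function $r$ on $[0,1]$. Define
$$\gamma^\eta(s)=\exp_{\gamma(s)}(r(s)U_s\eta),\qquad A_rf(z)=\mathbb Ef(\exp_z(r\eta)),$$
$$E_V(\gamma,r)=\int_0^1A_{r(s)}V(\gamma(s))\,|\dot\gamma(s)|^2\,ds.$$
When $|\dot\gamma|$ and $|\dot r|$ are bounded, the Jacobi equation gives $|\dot\gamma^\eta|^2=|\dot\gamma+\dot rU\eta|^2+O(r^2)$. Since $\mathbb E\eta=0$, it follows that
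$$V(\gamma^\eta)|\dot\gamma^\eta|^2=V(\gamma)|\dot\gamma|^2+O(r^\alpha+|\dot r|),\tag{4}$$
$$\mathbb E\big[V(\gamma^\eta)|\dot\gamma^\eta|^2\big]=A_rV(\gamma)|\dot\gamma|^2+\mathsf mV(\gamma)\dot r^2+O(|\dot r|r^\alpha+r^2).\tag{5}$$
For $0<T,T'\le w$ we use the profiles
$$r_w^{T,T'}(s)=\min\Big\{w,\sqrt{T(s+T)},\sqrt{T'(1-s+T')}\Big\}.\tag{6}$$

### 2.3 The scales of the field

Let $\phi_k$ be the part of $\phi$ with $2^k\le\lambda_j<2^{k+1}$. These fields are independent. Put $V_k=e^{2\phi_{<k}}$, so that $d_k$ is the distance of $V_kg_0$, and put $V_\infty=V=e^{2\phi}$, $d_\infty=d$. We write $\mathbf E_k$ for expectation conditional on $\phi_{<k}$.

If $H<3/2$, fix $\alpha$ with $2H/3<\alpha<\min(H,1)$. Otherwise take $\alpha=1$. Define
$$w_k=2^{-k},\qquad\epsilon_k=\begin{cases}w_k^{2H/3},&H<3/2,\\(k+1)w_k,&H\ge3/2,\end{cases}$$
$$e_k=\epsilon_k^2,\qquad N_k=\epsilon_k/w_k,\qquad\sigma_k=w_k^{H+1/2},\qquad G_k=\sigma_k\sqrt{N_k}.$$
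In the picture of Section 1.3, $\epsilon_k$ is the slope of a detour and $N_k$ is the number of detours.

We have $w_k\le\epsilon_k\le1$, $w_k^{2\alpha}\le e_k$ and $N_k\ge c(k+1)$. If $H<3/2$, then $G_k=e_k$. Otherwise $G_k\le w_k^2\sqrt{k+1}\le e_k$.

Let $\omega(l)=4^{-l}\sqrt{l+1}$ for $l\ge0$, and $\omega(l)=1$ for $l<0$. Summing separately over $i\le k$ and $i>k$ gives, in both cases,
$$\sum_{i\ge0}\omega(k-i)\,G_i\max(1,\epsilon_k/\epsilon_i)\le Ce_k.\tag{7}$$

Fix $H'\in(\alpha,H)$. For $j\le2$, the pointwise variance of $w_i^j\nabla^j\phi_i$ is $O(w_i^{2H})$; see (15) below. Gaussian moment bounds and Sobolev embedding then show that almost surely, for some integer $\Lambda$ and all $i$,
$$\|\phi_i\|_\infty+w_i\|\nabla\phi_i\|_\infty\le\Lambda w_i^{H'}.\tag{8}$$
It therefore suffices to fix $\Lambda$, work on the event $\Omega$ defined by (8), and take $\mathcal K=\{d_0\ge1/\Lambda\}$. When conditioning on $\phi_{<k}$, we assume (8) only for $i<k$. On $\Omega$, the functions $\log V_k$ are bounded in $C^{0,\alpha}$, and $\sum_{i\ge k}\|\phi_i\|_\infty\le Cw_k^\alpha$.

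For $K\le\infty$, a *$K$-minimizer* is a shortest curve for $d_K$ with endpoints in $\mathcal K$, parametrized on $[0,1]$ so that $V_K(\gamma)|\dot\gamma|^2=d_K^2$. Here and below, distances without arguments are taken between the endpoints. For some $L=L(\Lambda)$, all these curves belong to
$$\mathcal A=\{\gamma:\ L^{-1}|s-s'|\le d_0(\gamma(s),\gamma(s'))\le L|s-s'|\ \text{ for all }s,s'\}.$$
We denote the uniform distance on $\mathcal A$ by $\|\gamma-\gamma'\|$.

We use two standard Gaussian inequalities [LT].

- **Concentration.** A $\sigma$-Lipschitz function of a standard Gaussian sequence exceeds its mean by $u$ with probability at most $e^{-u^2/2\sigma^2}$.
- **Dudley's inequality.** The expected supremum of a centered Gaussian process is at most $C\int_0^\infty\sqrt{\log\mathcal N(u)}\,du$, where $\mathcal N$ is the covering number for its $L^2$ distance.

## 3. Technical lemmas

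Lemmas 6–8 are deterministic and take place in the setting of Section 2.1.

**Lemma 6.** *Let $\gamma$ be $L$-Lipschitz and $\tau>0$. Let $r$ be a sufficiently small profile with $r\ge\tau/L$, $|\dot r|\le L\tau/r$ and $r(0),r(1)\le L\tau$. For $s=0,1$ there are probability measures $\nu_s$ on $B(\gamma(s),r(s))$, with densities at most $C\tau^{-n}$, with the following property.*

*Let $u$ be continuous and positive on the tube $\{(s,z):d_0(z,\gamma(s))<2r(s)\}$. Suppose that for $s>0$ it is locally $C^1$ in $s$ with values in $W^{1,2}$, and solves $\partial_su=\tau\Delta u$. Then*
$$\int\log u(1,\cdot)\,d\nu_1-\int\log u(0,\cdot)\,d\nu_0\ge-\frac{E_V(\gamma,r)}{4\tau}-\mathcal C,\tag{9}$$
*where*
$$\mathcal C=\frac14\int_0^1\Big(\frac{\mathsf mV(\gamma)\dot r^2}{\tau}+\frac{\mathsf I\tau}{V(\gamma)r^2}\Big)ds+C\int_0^1\Big(\frac{r^{2\alpha}}\tau+r^{\alpha-1}\Big)ds.$$

*Proof.* Let $\chi=\chi_s$ be the density of $\gamma^\eta(s)$, and let $\|\cdot\|$ be the norm of $L^2(\chi\,dz)$. Define $b$ by $b(\gamma^\eta(s))=\dot\gamma^\eta(s)$, so that $\partial_s\chi+\operatorname{div}(\chi b)=0$.

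Up to a smooth positive Jacobian, $\chi$ equals $r^{-n}\zeta(\exp_{\gamma(s)}^{-1}z/r)$. As $P\ge4$,
$$\int\frac{|\nabla\chi|^2+|\partial_s\chi|^2+r^2|\nabla\partial_s\chi|^2}{\chi}\le\frac C{r^2}.$$
Since $-\log\zeta$ is uniformly convex, we also have the Poincaré inequality $\|f-\int f\chi\|\le Cr\|\nabla f\|$. Put $\delta=r^{2\alpha}+\tau r^{\alpha-1}$. This is small, since $\delta\le Cr^\alpha$.

Apply (3) with $h=\tau$ and set $\kappa=W/\widetilde W-1=O(\tau^\alpha)$. Integration by parts gives
$$\Big|\int\kappa f\,dz\Big|\le C\tau^{1+\alpha}\|\nabla f\|_{L^1}+C\tau^{2\alpha}\|f\|_{L^1}.\tag{10}$$
Hence $Z(s)=\int(1+\kappa)\chi$ satisfies $|Z-1|+r|\dot Z|\le C\delta$. Define
$$\rho=\frac{\chi}{Z\widetilde W},\qquad\nu_s=\rho\,\mu=(1+\kappa_s)\chi\,dz.$$
Then $\kappa_s=O(\tau^\alpha)$ and $\int\kappa_s\chi=0$.

Let $\theta=\log u$. Testing the equation with $\rho/u$ yields
$$\frac d{ds}\int\theta\,d\nu_s=\tau\int\frac{|\nabla\theta|^2-\nabla\theta\cdot\nabla\log\rho}{V}\,d\nu_s+\int\chi\,b\cdot\nabla\theta+\int\theta\,\partial_s(\kappa_s\chi).$$
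In the last integral we may replace $\theta$ by $\bar\theta=\theta-\int\theta\chi$. Moreover,
$$\partial_s(\kappa_s\chi)=\frac\kappa Z\,\partial_s\chi+\frac{1-Z}Z\,\partial_s\chi-\frac{\dot Z}{Z^2}(1+\kappa)\chi.$$
By (10) with $f=\bar\theta\,\partial_s\chi$, and by the Poincaré inequality, that integral is $O(\delta\|\nabla\theta\|)$.

Put $v=\tau\nabla\theta$ and $a=(1+\kappa_s)/V$. Using $\|v\|\le C(1+\int a|v|^2\chi)$ and completing the square in $v$, we get
$$\tau\frac d{ds}\int\theta\,d\nu_s\ge-\frac1{4(1-C\delta)}\int\frac{|b-a\tau\nabla\log\rho|^2}{a}\,\chi-C\delta.$$
The integral on the right is bounded, so the factor $1-C\delta$ can be absorbed in the last term.

Now expand the square. By (4), (5) and $\int\kappa_s\chi=0$,
$$\int a^{-1}|b|^2\chi=A_rV(\gamma)|\dot\gamma|^2+\mathsf mV(\gamma)\dot r^2+O(\delta).$$
By Gauss's lemma and (3), $\|\nabla\log\rho\|=\sqrt{\mathsf I}/r+O(\tau^{\alpha-1})$. Therefore
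$$\tau^2\int a|\nabla\log\rho|^2\chi=\frac{\mathsf I\tau^2}{V(\gamma)r^2}+O(\delta).$$
The cross term is a total derivative:
$$\int\chi\,b\cdot\nabla\log\rho=\frac d{ds}\int\chi\log(\chi/\widetilde W).$$
Its integral over $[0,1]$ is $O(1)$, because $r(0)\asymp r(1)$. Dividing by $\tau$ and integrating proves (9). ∎

We record two consequences. First, the profile (6) satisfies the hypotheses when $T,T'\asymp\tau$. Since $r^{\alpha-1}\le r^{2\alpha}/\tau+\tau/r^2$, in that case
$$\mathcal C\le C\Big(\frac\tau{w^2}+\frac{w^{2\alpha}}\tau+\log\frac1\tau\Big).\tag{11}$$
Second, if $\gamma$ joins $x$ to $y$, take $\tau=t-2t^2$ and $u(s,\cdot)=p_{t^2+\tau s}(x,\cdot)$. Using (2) at both ends, we obtain
$$\log p_t(x,y)\ge n\log\frac1t-\frac{E_V(\gamma,r)}{4t}-\mathcal C-C.\tag{12}$$

**Lemma 7.** *Write $d=d(x,y)$.*

*(i) For all $x,y$ and $t\le1$, we have $p_t(x,y)\le Ct^{-n}e^{-d^2/4t}$.*

*(ii) Let $d\ge1/L$, let $t$ be small, and let $t/L\le h\le2t/d$. Suppose that $\psi$ is Lipschitz and*
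$$\int|\nabla\psi|^2f^2\,dz\le\int\big(Vf^2+h^2|\nabla f|^2\big)dz\qquad\text{for all }f\in W^{1,2}.\tag{13}$$
*If $\psi(y')-\psi(x')\ge\ell$ for $x'\in B(x,h/2)$ and $y'\in B(y,h/2)$, then*
$$p_t(x,y)\le Ct^{-n}\exp\Big(-\frac{d\,\ell}{4t}+Ct^{2\alpha-1}\Big).$$

*Proof.* Put $\lambda=d/2t$. Suppose that $\Psi$ is Lipschitz and that, for all $f$,
$$\lambda^2\int\Gamma(|\nabla\Psi|^2-V)f^2\,dz\le\int\Gamma|\nabla f|^2dz+\lambda^2\delta\int f^2d\mu.$$
Differentiating the norm in $s$ shows that $e^{\lambda\Psi}e^{s\Delta}e^{-\lambda\Psi}$ has norm at most $e^{\lambda^2(1+\delta)s}$ on $L^2(\mu)$.

Take $s=t+2t^2$, test on the indicators of balls of radius $\asymp t$ around $x$ and $y$, and apply (2) in each variable. If $\delta\le1$ and $\Psi$ increases by at least $\ell'-Ct$ from the first ball to the second, this gives
$$p_t(x,y)\le Ct^{-n}\exp\big(-\lambda\ell'+\lambda^2(1+\delta)t\big).$$
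The choice $\Psi=d(x,\cdot)$, $\delta=0$ proves (i).

For (ii), take $\Psi=\frac12(\psi+d(x,\cdot))$ and $\ell'=\frac12(\ell+d)$. It remains to check that $\delta=Ch^{2\alpha}$ is allowed. Put $Q=|\nabla\psi|^2-V$ and $q=|\nabla\psi|-\sqrt V$. Then
$$|\nabla\Psi|^2-V\le\tfrac12Q-\tfrac14q^2,\qquad Q=q^2+2q\sqrt V.$$
Write $\Gamma=\widetilde\Gamma(1+\kappa)$ as in (3), so that $\kappa=O(h^\alpha)$. Then
$$(1+\kappa)\big(\tfrac12Q-\tfrac14q^2\big)=\tfrac12Q+\kappa q\sqrt V-\tfrac{1-\kappa}4q^2\le\tfrac12Q+Ch^{2\alpha}.$$
Applying (13) to $f\,\widetilde\Gamma^{1/2}$, we conclude that
$$\int\Gamma(|\nabla\Psi|^2-V)f^2\le h^2\int\Gamma|\nabla f|^2+Ch^{2\alpha}\int f^2.$$
Since $\lambda h\le1$, this is what was needed. ∎

Let $Z_s$ be the diffusion generated by $\Delta_0$, with expectation $\mathsf E_z$ when started at $z$. Let $\tau_x$ be its hitting time of $\bar B(x,h)$. For measurable $Q$ with $|\log Q|\le L$, put
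$$u_x^Q(z)=\mathsf E_z\exp\Big(-h^{-2}\int_0^{\tau_x}Q(Z_s)\,ds\Big).$$
This function equals $1$ on $B(x,h)$, and solves $h^2\Delta_0u=Qu$ outside.

**Lemma 8.** *Let $d_0(x,y)\ge1/L$ and let $h$ be small.*

*(i) The function $\psi=\frac h2\log(u_y^V/u_x^V)$ is Lipschitz and satisfies (13).*

*(ii) If $\Psi$ is Lipschitz, $\Psi(x)=0$ and $|\nabla\Psi|^2\le Q$, then $u_x^Q(y)\le h^{-C}e^{-\Psi(y)/h}$.*

*Proof.* (i) Both $u_x^V$ and $u_y^V$ are positive, and they are Lipschitz by Schauder theory. They are at most $1$, so they are supersolutions of $-h^2\Delta_0+V$ on all of $M$. Testing with $f^2/u$ gives
$$\int f^2|a|^2\le\int(Vf^2+2hf\,a\cdot\nabla f)$$
for $a=a_x:=h\nabla\log u_x^V$, and likewise for $a=a_y$. Average the two inequalities and use
$$\tfrac12(|a_x|^2+|a_y|^2)=|\nabla\psi|^2+\big|\tfrac12(a_x+a_y)\big|^2.$$
Completing the square gives (13).

(ii) This is Agmon's estimate [Ag]. Let $F=\varsigma e^{(1-h)\Psi/h}$, where the cutoff $\varsigma$ vanishes on $B(x,h)$, equals $1$ off $B(x,2h)$, and has gradient $O(1/h)$. Testing the equation with $F^2u$ gives $\int QF^2u^2\le h^2\int|\nabla F|^2u^2$. Hence $h\int_{M\setminus B(x,2h)}F^2u^2\le C$. The mean value inequality for the subharmonic function $u$ on $B(y,h)$ concludes the proof. ∎

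We return to the Gaussian field. Fix $m_*$ large enough that profiles bounded by $w_{m_*}$ are sufficiently small. For $\gamma\in\mathcal A$ put
$$X_i(\gamma)=\int_0^1\phi_i(\gamma(s))\,ds,\qquad X_i^r(\gamma)=\int_0^1(A_{r(s)}\phi_i-\phi_i)(\gamma(s))\,ds.$$

**Lemma 9.** *For every finite positive measure $\nu$,*
$$\operatorname{Var}\int\phi_{\ge k}\,d\nu\le Cw_k^{2H}\int\nu(B(z,2w_k))\,d\nu(z).\tag{14}$$
*The standard deviations of $X_i(\gamma)$ and $X_i(\gamma)-X_i(\gamma')$ are at most $C\sigma_i$ and $C\sigma_i\|\gamma-\gamma'\|/w_i$, respectively. If $r\le w_m$ with $m\ge m_*$, the same bounds hold for $X_i^r$, with the additional factor $\min(1,4^{i-m})$.*

*Proof.* Write $w=w_i$. The standard deviation of a linear functional of $\phi_i$ is at most its supremum over the functions $f$ in the $i$-th spectral band with $\|f\|_2\le Cw^{H+n/2}$. For such $f$ put
$$f^*(z)=\max_{j\le3}\ \sup_{B(z,2w)}w^j|\nabla^jf|.$$
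Partition $M$ into the Voronoi cells $Q$ of a maximal $w$-separated set. We have $\|\nabla^lf\|_2\le C_lw^{-l}\|f\|_2$, so Sobolev embedding on balls of radius $\asymp w$ gives
$$\sum_Q\sup_Q(f^*)^2\le Cw^{2H}.\tag{15}$$
Thus $(\int f^*d\nu)^2\le Cw^{2H}\sum_Q\nu(Q)^2$. Summing over $i\ge k$ proves (14).

It also follows that $\int f^*d\nu\le C\sigma_i$ for every probability measure with $\nu(B(z,w))\le Cw$ for all $z$. The occupation measure of $\gamma$ has this property, which gives the bounds for $X_i$. (For increments it suffices to consider $\|\gamma-\gamma'\|\le w$.)

If $m\ge i$, Taylor's formula and $\mathbb E\eta=0$ give
$$|A_rf-f|+w|\nabla(A_rf-f)|\le C(r/w)^2f^*(z)\quad\text{on }B(z,w).$$
The bounds for $X_i^r$ follow.

If $m<i$, use instead $|A_rf|+w|\nabla A_rf|\le CA_rf^*(z)$ on $B(z,w)$. Whatever the value of $r(s)$, the probability that $\gamma^\eta(s)\in B(z,w)$ is at most $C\min\{1,(w/d_0(\gamma(s),z))^n\}$. Its integral in $s$ is $O(w)$, because $\gamma\in\mathcal A$ and $n\ge2$. So the averaged occupation measure of $\gamma^\eta$ also has the required property. ∎

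## 4. Proof of Theorem 2

### 4.1 The upper bound

In this subsection $H>0$ is arbitrary. For $m\ge m_*$, let $\mathcal R_m$ consist of

- the profiles $r_{w_m}^{T,T'}$, with $T,T'$ in the grid $8^{-m}\mathbb Z\cap(0,w_m]$;
- the sawtooth profiles $2Bw_m\operatorname{dist}(s,B^{-1}\mathbb Z)$, with $B$ an integer, $1\le B\le2^{m-1}$.

Thus $|\mathcal R_m|\le17^m$. For $m\ge k\ge m_*$, let $r_{k,m}=r_{w_m}^{T,T}$, where $T$ is the least grid value with $T\ge w_m\epsilon_k$. Note that $T\le2w_m\epsilon_k$.

For an integer $a\ge1$, define
$$\mathcal A_k(a)=\big\{\gamma\in\mathcal A:\ E_{V_k}(\gamma,r_{k,m})\le d_k^2+ae_k\ \text{ for all }m\ge k\big\}.$$
For $k<m_*$, put $\mathcal A_k(a)=\mathcal A$. These sets depend only on $\phi_{<k}$.

**Lemma 10.** *For $m\ge k$, every $4w_m$-separated subset $\mathcal S$ of $\mathcal A_k(a)$ satisfies*
$$\log|\mathcal S|\le CaN_k2^{m-k}.$$

*Proof.* For $k<m_*$ this is the usual bound for Lipschitz curves. Otherwise let $r=r_{k,m}$, with parameter $T$. Let $Y$ be the diffusion associated with the smooth metric $V_kg_0$ and the volume $dz$. For $\gamma\in\mathcal S$ define
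$$u^\gamma(s,z)=\mathsf P_z\big(d_0(Y_{Ts'},\gamma(s-s'))<2r(s-s')\ \text{ for all }s'\in[0,s]\big).$$
This is a positive solution in the tube of Lemma 6, with $\tau=T$ and initial value $1$. By (9), (11) and Jensen's inequality,
$$e^{d_k^2/4T}\int u^\gamma(1,z)\,dz\ge\exp\Big(-\frac{ae_k}{4T}-C\Big(\frac T{w_m^2}+\frac{w_m^{2\alpha}}T+\log\frac1T\Big)\Big)\ge e^{-CaN_k2^{m-k}}.$$

For different $\gamma\in\mathcal S$, the events defining $u^\gamma(1,z)$ are disjoint. On each of them, $d_k(Y_0,Y_T)$ is within $CT$ of the $d_k$-distance between the endpoints of $\gamma$. Summing and applying Lemma 7(i), we get
$$|\mathcal S|\,e^{-CaN_k2^{m-k}}\le C\int\mathsf E_z\,e^{d_k^2(z,Y_T)/4T}\,dz\le CT^{-n}.$$
Since $\log(1/T)\le C(m+1)\le CN_k2^{m-k}$, the lemma follows. ∎

**Proposition 11.** *Almost surely on $\Omega$, there is a random constant $C$ such that $|d_k-d|\le Ce_k$ on $\mathcal K$ for all $k$. Moreover, for every $K\le\infty$, every $K$-minimizer $\gamma$, every $m\ge m_*$ and every $r\in\mathcal R_m$,*
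$$E_{V_K}(\gamma,r)\le d_K^2+C\sum_{i<K}\omega(m-i)G_i+Cw_m^{2\alpha}.\tag{16}$$

*Proof.* The field $\phi_i$ is independent of $\mathcal A_i(a)$. Lemmas 9 and 10 and Dudley's inequality give
$$\mathbf E_i\sup_{\mathcal A_i(a)}|X_i|\le C\sigma_i\sum_{l\ge0}2^{-l}\sqrt{aN_i2^l}\le CG_i\sqrt a.$$
For $X_i^r$ with $r\in\mathcal R_m$, there is an additional factor $\min(1,4^{i-m})$.

Apply concentration, with failure probability $e^{-aN_i}$ for $X_i$ and $e^{-aN_i-3m}$ for $X_i^r$. These probabilities are summable over $i,a,m,r$, and $aN_i+m\le CaN_i(1+(m-i)_+)$. By Borel–Cantelli there is a random $C$ such that, for all indices,
$$\sup_{\mathcal A_i(a)}|X_i|\le CG_i\sqrt a,\qquad\sup_{\mathcal A_i(a)}|X_i^r|\le C\omega(m-i)G_i\sqrt a.\tag{17}$$

Let $a_k\ge1$ be the least integer such that $\mathcal A_k(a_k)$ contains all $K$-minimizers with $k\le K\le\infty$. Trivially $a_k\le C/e_k$. We show that $a_k$ is bounded.

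Evaluate the $V_{k+1}$-energy of a $k$-minimizer and the $V_k$-energy of a $(k+1)$-minimizer. Expanding $e^{\pm2\phi_k}$ and using (17), we get
$$|d_{k+1}^2-d_k^2|\le CG_k\sqrt{a_k}+Cw_k^{2\alpha}.\tag{18}$$
Next, if $\gamma$ is a $K$-minimizer, $k\le K$ and $r\in\mathcal R_m$, then
$$\begin{aligned}E_{V_k}(\gamma,r)&=d_K^2\int_0^1\mathbb E\,e^{2\phi_{<k}(\gamma^\eta)-2\phi_{<K}(\gamma)}\,ds\\&\le d_K^2\Big(1+2\sum_{i<k}X_i^r(\gamma)-2\sum_{k\le i<K}X_i(\gamma)\Big)+Cw_m^{2\alpha}+Cw_k^{2\alpha}\mathbf 1_{k<K}.\end{aligned}\tag{19}$$
Here $\gamma\in\mathcal A_i(a_i)$ for every $i<K$. Taking $r=r_{k,m}$ and combining (17)–(19) yields
$$a_ke_k\le Ce_k+C\sum_{i\ge0}\omega(k-i)G_i\sqrt{a_i}\qquad\text{for all }k.\tag{20}$$

Fix $k$ and put $S=\sup_ia_i\min(1,e_i/e_k)$, which is finite and at least $1$. For all $i,j$,
$$\sqrt{a_i}\le\sqrt S\,\max(1,\epsilon_k/\epsilon_j)\max(1,\epsilon_j/\epsilon_i).$$
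By (20) and (7), both at the index $j$, we get $a_j\le C\sqrt S\max(1,\epsilon_k/\epsilon_j)$. Hence $S\le C\sqrt S$, and so $a_k\le S\le C^2$, uniformly in $k$.

Summing (18) now gives the first assertion. Estimates (17) and (19), with $k=K$, give (16). ∎

### 4.2 The lower bound

Let $H<3/2$. Fix a small $b>0$ and a large integer $l$. For large $k$ put
$$m=k+l,\qquad w=w_m,\qquad B=\lceil bN_m\rceil.$$
Let $r\in\mathcal R_m$ be the sawtooth with $B$ teeth. It vanishes at the ends of $B$ equal intervals $I$, and $|\dot r|\le4b\epsilon_m$. Condition on $\phi_{<k}$, and choose a $k$-minimizer $\gamma$ between a given pair in $\mathcal K$. The constants in Steps 1 and 2 are deterministic and independent of $b$ and $l$.

*Step 1: a choice of two detours on each interval.* Define
$$c_I(\eta)=\int_IV_k(\gamma^\eta)|\dot\gamma^\eta|^2ds,\qquad Y_I(\eta)=2d_k^2\int_I\phi_{\ge k}(\gamma^\eta)\,ds.$$
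With $\eta'$ an independent copy of $\eta$, put
$$\Phi=\mathbb E\sum_I\min\{c_I(\eta)+Y_I(\eta),\ c_I(\eta')+Y_I(\eta')\}.$$
On each $I$ we may follow either $\gamma^\eta$ or $\gamma^{\eta'}$. Expanding $e^{2\phi_{\ge k}}$ and using (4), we find that on $\Omega$
$$d^2\le\Phi+Cb^2e_m+Cw_k^{2\alpha}.\tag{21}$$

Let $\Sigma_I(\eta,\eta')$ be the standard deviation of $Y_I(\eta)-Y_I(\eta')$. Write the minimum as half the sum minus half the absolute difference. Since $\mathbf E|c+Y|\ge\mathbf E|Y|$ for a centered Gaussian variable $Y$, formula (5) gives
$$\mathbf E_k\Phi\le E_{V_k}(\gamma,r)+Cb^2e_m+Cw^{2\alpha}-\frac1{\sqrt{2\pi}}\sum_I\mathbb E\,\Sigma_I.\tag{22}$$

*Step 2: the two detours see different fields.* We claim that, for large $l$,
$$\mathbb E\,\Sigma_I\ge c\,\sigma_m|I|^{1/2}.\tag{23}$$
Let $\nu,\nu'$ be the occupation measures of $\gamma^\eta,\gamma^{\eta'}$ on $I$, and let $\nu^\circ$ be that of $\gamma^\eta$ on the middle half of $I$. Each gives mass at most $C(R+w)$ to balls of radius $R$. By the Gaussian upper bound for $e^{s\Delta_0}$, each therefore satisfies
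$$\|e^{R^2\Delta_0}\nu\|_2^2\le C|I|(R+w)R^{-n},\qquad0<R\le1.\tag{24}$$

For small $\delta>0$, put $\varrho=\delta w$ and $f=\varrho^{n-1}e^{\varrho^2\Delta_0}\nu^\circ$. Since $\gamma^\eta$ is Lipschitz, (2) gives $\int f\,d\nu\ge c|I|$, with $c$ independent of $\delta$.

On the middle half of $I$ we have $r\ge w/2$, so $\mathbb E\nu^\circ$ has density at most $Cw^{1-n}$. By independence, $\mathbb E\int f\,d\nu'\le C\delta^{n-1}|I|$. We can thus fix $\delta$ so that
$$\mathbb E\int f\,d(\nu-\nu')\ge c|I|.$$
By (24) and the spectral theorem,
$$\|f\|_2^2\le C|I|w^{n-1},\qquad\|(1-\Delta_0)^{(H+n/2)/2}f\|_2\le C|I|^{1/2}/\sigma_m.$$

Let $\Pi$ be the spectral projection on $\lambda_j<2^k$. By (24) with $R=w_k$,
$$\Big|\int\Pi f\,d(\nu-\nu')\Big|\le\|f\|_2\,\|\Pi(\nu-\nu')\|_2\le C|I|\,2^{-l(n-1)/2}.$$
For large $l$ it follows that $\mathbb E\int(f-\Pi f)\,d(\nu-\nu')\ge c|I|$. On the other hand, Cauchy–Schwarz in the eigenbasis and the lower bound on the $c_j$ show that this integral is at most $C\Sigma_I|I|^{1/2}/\sigma_m$. This proves (23).

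*Step 3: conclusion.* By (23), the last sum in (22) is at least $c\sigma_m\sqrt B\ge c\sqrt b\,e_m$.

The function $\Phi$ is an average of minima of affine functionals of $\phi_{\ge k}$. Each functional comes from a curve within $w_k$ of $\gamma$, so by (14) its variance is at most $C\sigma_k^2$. By concentration, $\Phi\le\mathbf E_k\Phi+k\sigma_k$ except with probability $e^{-ck^2}$.

Apply this to a net of $\mathcal K$ of mesh $w_k^2$, which has $e^{O(k)}$ points. For fixed $l$, the quantities $k\sigma_k$, $w_k^{2\alpha}$ and $w_k^2$ are all $o(e_m)$. Also, (16), (7) and $\omega(m-i)\le\omega(l)\omega(k-i)$ for $i<k$ give
$$E_{V_k}(\gamma,r)\le d_k^2+C'\omega(l)e_k+o(e_m),$$
where $C'$ is random but independent of $l$.

By Borel–Cantelli, almost surely on $\Omega$ and for every large $l$, we have uniformly on $\mathcal K$
$$d^2\le d_k^2-\Big(c\sqrt b-Cb^2-C'\omega(l)2^{4Hl/3}-o(1)\Big)e_{k+l}\qquad(k\to\infty).$$
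Choose $b$ so that $c\sqrt b>Cb^2$. Since $4H/3<2$, we can then choose $l$ so that the bracket has a positive limit. Thus $d_k-d\ge ce_k$ for large $k$. Together with Proposition 11, this proves Theorem 2. ∎

## 5. Proof of Theorems 3 and 4

**Lower bounds in Theorems 3 and 4(i).** Choose $k$ with $t\asymp w_k\epsilon_k$, and let $\gamma$ be an $\infty$-minimizer from $x$ to $y$. By (16) and (7), $E_V(\gamma,r_{k,k})\le d^2+Ce_k$. Then (11) and (12) give
$$D_t(x,y)\le C\Big(\frac{e_k}t+\frac t{w_k^2}+\log\frac1t\Big)\le CN_k.$$
If $H<3/2$, then $t\asymp w_k^{1+2H/3}$ and $N_k\asymp t^{-(3-2H)/(3+2H)}$. If $H\ge3/2$, then $N_k\asymp\log(1/t)$. The upper bound in Theorem 4(i) is Lemma 7(i).

**Upper bound in Theorem 3.** Fix a large integer $R$, and put $w=w_k$ and $h=Rw\epsilon_k$. We estimate $u_x^V(y)$ for $(x,y)\in\mathcal K$ and large $k$.

Condition on $\phi_{<k}$. Divide $M$ into the $O(1/w)$ shells $S_j=\{jw\le d_k(x,\cdot)<(j+1)w\}$. For a path of the diffusion $Z$, put
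$$n_j=h^{-2}\int_0^{\tau_x}(V_k\mathbf 1_{S_j})(Z_s)\,ds,\qquad Y_j=2h^{-2}\int_0^{\tau_x}(V_k\phi_{\ge k}\mathbf 1_{S_j})(Z_s)\,ds.$$
Since $V\ge V_k(1+2\phi_{\ge k})$, we have $u_x^V(y)\le\mathsf E_y\exp(-\sum_jn_j-\sum_jY_j)$.

Let $J$ be the set of indices with $n_j>8w/h$. It does not depend on $\phi_{\ge k}$. On $\Omega$ we have $2|\phi_{\ge k}|\le1/4$ for large $k$, so
$$-Y_j\le n_j/2-2w/h\qquad(j\in J).$$
For a fixed path, the sum $\sum_{j\notin J}Y_j$ is a centered Gaussian variable. A ball of radius $2w$ meets a bounded number of consecutive shells, so (14) bounds its variance by
$$Cw^{2H}\sum_{j\notin J}n_j^2\le2\delta\sum_{j\notin J}n_j,\qquad\delta:=\frac{C_1w^{2H+1}}h=\frac{C_1e_k}R.$$
Here $C_1$ does not depend on $R$. Averaging over $\phi_{\ge k}$ and summing over all possible sets $J$, we get
$$\mathbf E_k[\mathbf 1_\Omega\,u_x^V(y)]\le\sum_Je^{-2w|J|/h}\,u_x^{Q_J}(y),$$
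where $Q_J=V_k/2$ on the shells indexed by $J$, and $Q_J=(1-\delta)V_k$ on the others.

Apply Lemma 8(ii) with $\Psi=F(d_k(x,\cdot))$. Here $F(0)=0$, $F'=0$ on $[jw,(j+1)w)$ for $j\in J$, and $F'=1-\delta$ elsewhere. Since $\Psi(y)\ge(1-\delta)d_k-w|J|$,
$$\mathbf E_k[\mathbf 1_\Omega\,u_x^V(y)]\le h^{-C}e^{-(1-\delta)d_k/h}\big(1+e^{-w/h}\big)^{C/w}.$$
The last factor is bounded, because $w/h=R^{-1}w^{-2H/3}$.

Take a symmetric net of $\mathcal K$ of mesh $h/2$. By Markov's inequality and Borel–Cantelli, almost surely on $\Omega$, for every $R$, all large $k$ and all pairs $(x',y')$ in the net,
$$u_{x'}^V(y')\le h^{-C}e^{-(1-\delta)d_k(x',y')/h}.$$
The elliptic Harnack inequality extends this bound to $B(y',h)$.

For any $(x,y)\in\mathcal K$, apply Lemma 8(i) to the nearest pair of the net. It provides a function $\psi$ as in Lemma 7(ii), with
$$\ell=(1-\delta)d_k(x,y)-Ch\log(1/h).$$
By Theorem 2, $d_k\ge d+ce_k$. Also $h\log(1/h)=o(e_k)$. We can therefore fix $R$ so that $\ell\ge d+ce_k/2$ for all large $k$.

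Given small $t$, take the least $k$ with $h\le2t/\operatorname{diam}(M,g)$. Then $h\asymp t$, and Lemma 7(ii) gives
$$D_t(x,y)\ge c\,\frac{e_k}t-Ct^{2\alpha-1}-C\log\frac1t.$$
Since $t^{2\alpha}=o(e_k)$ and $e_k/t\asymp t^{-(3-2H)/(3+2H)}$, Theorem 3 follows. ∎

**Proof of Theorem 4(ii).** Let $H>3/2$, so that $\sum_i4^iG_i<\infty$. Choose $m$ with $w_m^2\asymp t$. Let $T,T'$ be the grid values nearest to
$$\frac{2t\sqrt{\mathsf I/\mathsf m}}{V(x)},\qquad\frac{2t\sqrt{\mathsf I/\mathsf m}}{V(y)},$$
and take $r=r_{w_m}^{T,T'}\in\mathcal R_m$. For an $\infty$-minimizer $\gamma$ from $x$ to $y$, (16) gives $E_V(\gamma,r)\le d^2+Ct\sqrt m$.

Where $r^2=T(s+T)$, the integrand of the first integral in $\mathcal C$ equals
$$\frac{\sqrt{\mathsf{mI}}+O(s+w_m)}{s+T}.$$
The other end is symmetric, and where $r=w_m$ the integrand is bounded. As $\alpha=1$, the second integral in $\mathcal C$ is bounded. Thus (12) gives
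$$-D_t(x,y)\ge\Big(n-\tfrac12\sqrt{\mathsf{mI}}\Big)\log\frac1t-C\sqrt{\log\frac1t}.$$
Almost surely this holds for every $P$. Since $\mathsf{mI}\to n^2$, the lower bound follows.

The upper bound is deterministic. Let $-\Delta\varphi_j=\kappa_j^2\varphi_j$, with $(\varphi_j)$ an orthonormal basis of $L^2(\mu)$. For an even Schwartz function $F$, put
$$K_F(x,y)=\sum_j\varphi_j(x)\varphi_j(y)\int_{\mathbb R}F(s)\cos(\kappa_js)\,ds.$$
The first computation in Lemma 7, with arbitrary $\lambda$ and with $\Psi$ the distance to a set, gives the Davies–Gaffney estimate. This estimate is equivalent to finite propagation speed [Si]. Hence $K_F(x,y)=0$ when $F$ is supported in $(-d,d)$.

Fix $x$ and $N>n/2$, and let $\mathcal H^N$ be the Sobolev space on $\mathbb R$. By (2), $\sum_j(1+\kappa_j)^{-2N}\varphi_j(x)^2<\infty$. Therefore
$$\sum_j\varphi_j(x)\varphi_j(y)\,e^{-s^2}\cos(\kappa_js)$$
converges in $L^2(\mu(dy);\mathcal H^{-N})$. A subsequence of partial sums converges for almost every $y$. For such $y$ and every $F$,
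$$|K_F(x,y)|\le C(y)\,\|e^{s^2}F\|_{\mathcal H^N}.$$

Take $F(s)=(4\pi t)^{-1/2}e^{-s^2/4t}\varsigma((|s|-d)/t)$, where $\varsigma$ is smooth, vanishes below $-2$, and equals $1$ above $-1$. By finite propagation speed, $K_F(x,y)=p_t(x,y)$. Direct differentiation gives $\|e^{s^2}F\|_{\mathcal H^q}\le Ct^{-q}e^{-d^2/4t}$ for integers $q\ge0$, and interpolation gives it for $q=N$. Letting $N$ decrease to $n/2$ along a sequence completes the proof. ∎

## 6. Proof of the complementary results

*Proof of Theorem 5.* Take $\alpha=\min(\beta,1)$. By Taylor's formula and $\mathbb E\eta=0$, we have $|A_rV-V|\le Cr^\beta$. Apply (11) and (12) to a minimizing geodesic and the profile $r_w^{t,t}$. This gives
$$D_t\le C\Big(\frac{w^\beta}t+\frac t{w^2}+\log\frac1t\Big).$$
The choice $w=t^{2/(2+\beta)}$ proves the bound.

For the example, take the flat torus $(\mathbb R/2\pi\mathbb Z)^n$ and $V=1+|\sin z_n|^\beta$. Let $x=0$ and $y=(1,0,\dots,0)$, so that $d(x,y)=1$. Put $h=2t$, $w=h^{2/(2+\beta)}$ and $b=2\beta/(2+\beta)$. Then $w^\beta=h^2/w^2=h^b$.

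On any arc of length comparable to $w$, we have $|\sin|^\beta\ge cw^\beta$ on at least half of the arc. The one-dimensional Poincaré inequality therefore gives
$$\int\big(h^2|\nabla f|^2+|\sin z_n|^\beta f^2\big)\ge ch^b\int f^2.$$
So $\psi=(1+ch^b)^{1/2}d_0(x,\cdot)$ satisfies (13), and Lemma 7(ii) applies with $\ell=1+c'h^b-Ch$. Since $b<\min(1,2\alpha)$, it yields
$$D_t(x,y)\ge ct^{b-1}=ct^{-(2-\beta)/(2+\beta)}.\qquad∎$$
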